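# The Optimal Sample Complexity of Pure State Certification with Local Random Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring each qubit along a random axis produces data that can later be compared with any target state. We determine how much of this data is needed. Every $N$-qubit pure state can be certified to infidelity $\epsilon$, with error probability $\delta$, from

$$O\!\left(\sqrt N\,(4/\pi)^N\,\frac{\log(1/\delta)}{\epsilon^2\log(1/\epsilon)}\right)$$

local Haar measurements, and the GHZ state requires this many. No scheme of separable measurements fixed before the target is known has a better worst case. The proof rests on a sharp Poincaré inequality obeyed by every Husimi function. For random Pauli measurements, the same method gives the exact worst case $\Theta((3/2)^N\log(1/\delta)/\epsilon^2)$. We also show that a target can be certified from polynomially many local Haar measurements if and only if its Husimi function has no bottleneck.

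***Introduction.—*** A device that is meant to prepare a many-body pure state has to be checked, preferably with single-qubit measurements. Randomized measurements are attractive for this purpose because the data can be collected before the target is chosen [1]. Typical targets are now well understood. The shadow overlap certifies almost all states with polynomially many copies [2]. Later work reduced this number to a constant [3, 4] and found its dependence on the tolerance [5]. With measurements that adapt both to the target and to earlier outcomes, every state can be certified from $O(N/\epsilon)$ copies [6].

Without adaptivity the worst case is exponential, and its rate has remained open. Chen and Zhang [7] studied unbiased estimators built from local Haar measurements. For the GHZ state they bounded the high-moment sample fluctuation from below by $(3/2)^{N/2}\approx1.225^N$, and they asked for a better understanding of which states are hard. Gupta, He and O'Donnell [6] proved a lower bound $2^{cN}$, with a small constant $c$, that also covers target-dependent product bases. The upper bounds valid for all targets come from fidelity estimation with classical shadows. The original $O(2^N/\epsilon^2)$ [8] was lowered to $o(2^{0.9675N})/\epsilon^2$ [9]. The best rate we know of is $2^{0.7716N}\approx1.707^N$, reported in Ref. [10].

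In this work, we close the gap. The base of the exponential is $4/\pi\approx1.273$, and our upper and lower bounds agree up to an absolute constant in $N$, $\epsilon$ and $\delta$ simultaneously. They concern arbitrary tests, with no assumption of unbiasedness. The rate cannot be reached through fidelity estimation, which needs at least order $(3/2)^N$ copies. We then apply the method to the randomized shadow overlap and to Pauli measurements, and characterize the targets that can be certified efficiently.

***Setup.—*** A local Haar measurement returns a product of spin coherent states $|\boldsymbol n\rangle=|n_1\rangle\otimes\cdots\otimes|n_N\rangle$. The outcome density is the Husimi function $P_\rho(\boldsymbol n)=\langle\boldsymbol n|\rho|\boldsymbol n\rangle$, taken with respect to $d\mu=\prod_kd\mu(n_k)$. Here $d\mu(n_k)=d\Omega_k/2\pi$, so that $\int|n_k\rangle\langle n_k|\,d\mu(n_k)=I$.

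A test receives the outcomes from $M$ independent copies of the lab state $\rho$. With probability at least $1-\delta$, it must accept if $\rho=|\psi\rangle\langle\psi|$ and reject if $F=\langle\psi|\rho|\psi\rangle\le1-\epsilon$. The lab state may be mixed. Let $M_\psi(\epsilon,\delta)$ be the least $M$ for which such a test exists. We take $0<\epsilon\le1/2$ and $0<\delta\le1/8$. The symbols $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

The sample complexity is governed by the Hellinger distance,

$$H^2(\psi,\rho)=\int\big(\sqrt{P_\psi}-\sqrt{P_\rho}\big)^2d\mu,\qquad \kappa_\psi=\min_{\rho:\,F\le1-\epsilon}H^2(\psi,\rho).$$

Since the states to be rejected form a convex set, the argument of Le Cam and Birgé [11] gives

$$\frac{\log(1/\delta)}{5\kappa_\psi}\le M_\psi(\epsilon,\delta)\le\frac{4\log(1/\delta)}{\kappa_\psi},\tag{1}$$

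where the left inequality assumes $\kappa_\psi\le1$. The upper bound is achieved by a likelihood-ratio test between $\psi$ and the minimizing state. Equation (1), and every statement below whose proof is deferred, is proved in the supplementary material.

***Sample Complexity and the Husimi Function.—*** Define

$$\Lambda_N=\frac{(\pi/4)^N}{\sqrt N},\qquad M_*=\frac{\log(1/\delta)}{\Lambda_N\,\epsilon^2\log(1/\epsilon)},\qquad |\mathrm{GHZ}_\pm\rangle=\frac{|0^N\rangle\pm|1^N\rangle}{\sqrt2}.$$

We call a protocol *measure-first* if a random seed, independent of the target, fixes a POVM with separable elements for each copy. The target enters only in the classical post-processing. This allows correlated settings, and feedback between the qubits of one copy.

**Theorem 1.**

(a) Every $N$-qubit pure state satisfies $M_\psi(\epsilon,\delta)\le CM_*$.

(b) The GHZ state satisfies $M_{\mathrm{GHZ}_+}(\epsilon,\delta)\ge cM_*$.

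(c) Every measure-first protocol needs at least $cM_*$ copies for some target that is local-unitary equivalent to the GHZ state.

Parts (b) and (c) follow from a direct calculation with a dephased GHZ state. The main task is part (a), which we prove in three steps. Expectations $\mathbb E$ refer to $\boldsymbol n\sim P_\psi$ unless stated otherwise, and $\boldsymbol n'$ is an independent sample.

**Step 1.** We write the infidelity as a variance, using amplitude ratios as in Refs. [2, 3]. Decompose $\rho=\sum_{i=1}^r|g_i\rangle\langle g_i|$ and define $h(\boldsymbol n)\in\mathbb C^r$ by

$$h_i(\boldsymbol n)=\frac{\langle\boldsymbol n|g_i\rangle}{\langle\boldsymbol n|\psi\rangle}.$$

The denominator vanishes only on a null set. We have $|h|^2=P_\rho/P_\psi$, $\mathbb E|h|^2=1$ and $\mathbb Eh_i=\langle\psi|g_i\rangle$. Hence

$$\mathbb E|h(\boldsymbol n)-h(\boldsymbol n')|^2=2(1-F),\qquad H^2=\mathbb E(|h|-1)^2.\tag{2}$$

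Now fix all outcomes except $n_k$. Choose a basis of qubit $k$ in which the conditional target state is $|0\rangle$. Then

$$h=\alpha_k+\beta_kz,\qquad z=\langle n_k|1\rangle/\langle n_k|0\rangle,\tag{3}$$

where $\alpha_k,\beta_k\in\mathbb C^r$ do not depend on $n_k$. The conditional mean of $h$ is $\alpha_k$, and its conditional variance is $v_k=|\beta_k|^2$.

Let $\Phi_\epsilon(t)=\min(t^2,t^6/\epsilon^2)$. A one-qubit calculation shows that, for every $k$,

$$\mathbb E\,\Phi_\epsilon(|h-\alpha_k|)\le\frac{640\,H^2}{\epsilon\log(1+1/\epsilon)}.\tag{4}$$

A small Hellinger distance therefore forces $h$ to depend weakly on each single outcome.

**Step 2.** We pass from single outcomes to the global variation of $h$. This is our main technical result.

**Theorem 2.** Let $\Phi$ be continuous and nondecreasing on $[0,\infty)$. Assume that, for $t>0$, $0<\Phi(t)\le t^2$ and $\Phi(t)/t^6$ is nonincreasing. Let $\boldsymbol n,\boldsymbol n'$ be independent samples from the Husimi function of any $N$-qubit state. Let $h,h^{(1)},\dots,h^{(N)}$ be square-integrable $\mathbb C^r$-valued functions such that $h^{(k)}$ does not depend on $n_k$. Then

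$$\mathbb E\,\Phi(|h(\boldsymbol n)-h(\boldsymbol n')|)\le\frac{C}{\Lambda_N}\,\frac1N\sum_{k=1}^N\mathbb E\,\Phi(|h-h^{(k)}|).\tag{5}$$

The constant $C$ does not depend on the state, on $r$, or on $\Phi$.

The idea is to reweight the Husimi function by the positive and negative parts of a real test function. The two resulting measures have disjoint supports. We then reveal the outcomes one at a time. Whenever the test function does not depend on $n_k$, both measures are one-qubit Husimi functions of $n_k$. Such a pair is never easier to distinguish than the pair from $|0\rangle$ and $|1\rangle$, whose overlap is $\int\sqrt{P_{|0\rangle}P_{|1\rangle}}\,d\mu=\pi/4$. An overlap of order $\Lambda_N$ would thus survive all $N$ steps, and only the dependence of the test function on single outcomes can remove it.

The comparison of pairs is an instance of Blackwell's ordering [12], and iterating it follows the composition theorems of differential privacy [13]. Poincaré constants are also known to control the stability of phase retrieval [14]. What is new in Eq. (5) is a sharp constant that is uniform over all states.

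**Step 3.** Suppose $F\le1-\epsilon$. Since $\Phi_\epsilon(t)\ge t^2-\epsilon$, Eq. (2) shows that the left side of Eq. (5), with $\Phi=\Phi_\epsilon$, is at least $\epsilon$. Taking $h^{(k)}=\alpha_k$ and using Eq. (4), we obtain

$$H^2(\psi,\rho)\ge c\,\Lambda_N\,\epsilon^2\log(1+1/\epsilon).\tag{6}$$

Together with Eq. (1), this proves Theorem 1(a).

***Example 1: Randomized Shadow Overlap.—*** Chen and Zhang [7] introduced the observable $\hat\Omega_\psi$ whose estimator is

$$\tilde\Omega_\psi(\boldsymbol n)=\frac1N\sum_k\big(3|\langle n_k|\psi_k\rangle|^2-1\big).$$

Here $|\psi_k\rangle$ is the normalized target state of qubit $k$, conditioned on the other outcomes. Let $\tau_\psi$ be the least constant such that $1-F\le\tau_\psi(1-\mathrm{tr}[\hat\Omega_\psi\rho])$ for all $\rho$. They showed that $\tau_{\mathrm{GHZ}}\gtrsim(3/2)^{N/2}$.

The $k$th term of the estimator has mean $\mathbb E|\alpha_k|^2=1-\mathbb Ev_k$ under $P_\rho$. Therefore $1-\mathrm{tr}[\hat\Omega_\psi\rho]=N^{-1}\sum_k\mathbb Ev_k$, and Theorem 2 with $\Phi(t)=t^2$ gives $\tau_\psi\le C/\Lambda_N$ for every target. For the target $\mathrm{GHZ}_+$ and the lab state $\mathrm{GHZ}_-$, one finds $\mathbb Ev_k\le C\Lambda_N$. Hence

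$$\max_\psi\tau_\psi\asymp\tau_{\mathrm{GHZ}}\asymp\sqrt N\,(4/\pi)^N.\tag{7}$$

This also shows that the constant in Theorem 2 has the optimal order.

***Example 2: Random Pauli Measurements.—*** Let each qubit instead be measured along an independent, uniformly random axis among $X,Y,Z$. Then $\mu$ gives weight $1/3$ to each of the six Pauli eigenstates.

**Theorem 3.** For random Pauli measurements,

$$\max_\psi M_\psi(\epsilon,\delta)\asymp(3/2)^N\,\frac{\log(1/\delta)}{\epsilon^2}.$$

The lower bound is an elementary calculation with a cat state. Cat states were also used for lower bounds in this measurement model in Ref. [10]. Our contribution is the matching upper bound for all targets.

The Pauli and Haar ensembles agree in their first three moments, so their classical shadow estimators have equal variances. Theorems 1 and 3 show that, for certification, the Haar ensemble is nevertheless exponentially better in the worst case.

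***Bound for Individual Targets.—*** We return to Haar measurements and ask which targets are hard. Given $\boldsymbol n\sim P_\psi$, let $\boldsymbol n^k$ be obtained by redrawing $n_k$ from its conditional law. For a measurable set $A$ of outcomes, define

$$\partial A=\sum_{k=1}^N\Pr\big[\mathbf 1_A(\boldsymbol n)\ne\mathbf 1_A(\boldsymbol n^k)\big],\qquad \Gamma_\psi(t)=\inf_{t\le\Pr[A]\le1-t}\partial A.$$

A small $\Gamma_\psi$ means that the Husimi function has a bottleneck: it splits into two substantial parts that single-site updates rarely connect.

**Theorem 4.** Every target satisfies

$$M_\psi(\epsilon,\delta)\le C\left(\frac{N}{\epsilon\,\Gamma_\psi(\epsilon/52)}\right)^4\log(1/\delta).$$

Conversely, if $\Gamma_\psi(\epsilon)<\epsilon/2$, then $M_\psi(\epsilon,\delta)\ge c\log(1/\delta)/\Gamma_\psi(\epsilon)$.

A family of targets can thus be certified from $\mathrm{poly}(N,1/\epsilon)$ copies exactly when $1/\Gamma_\psi(t)\le\mathrm{poly}(N,1/t)$. For local Haar measurements, this answers the question of which states are hard, raised in Refs. [6, 7]. The mixing-time condition of Ref. [2] is a sufficient condition of the same kind. Cheeger-type criteria for phase retrieval appear in Refs. [14, 15].

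***Discussions.—*** We have found the worst-case cost of certification with local Haar measurements up to a constant factor. The GHZ state is the hardest target, and local Haar measurements are optimal among measure-first protocols. Our results concern the number of copies. The constants are not optimized, and constructing the test involves a convex optimization over $2^N\times2^N$ density matrices.

It matters that only the ideal state has to be accepted. Compare

$$\rho_1=(1-\tfrac\epsilon2)\,\mathrm{GHZ}_++\tfrac\epsilon2\,I/2^N,\qquad \rho_2=\rho_1+\epsilon(\mathrm{GHZ}_--\mathrm{GHZ}_+).$$

Their infidelities are at most $\epsilon/2$ and at least $\epsilon$, respectively. Their squared Hellinger distance is at most

$$\int\frac{(P_{\rho_1}-P_{\rho_2})^2}{P_{\rho_1}}\,d\mu\le8\epsilon\,2^N\int P_{|0^N\rangle}P_{|1^N\rangle}\,d\mu=8\epsilon\,(2/3)^N.$$

Certification with constant tolerance, and hence fidelity estimation, therefore needs at least order $(3/2)^N$ local Haar measurements. This is exponentially more than in Theorem 1.

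Two questions remain open. One is the optimal exponent when the non-adaptive product bases may depend on the target, for which Theorem 1 gives the upper bound $\log(4/\pi)$. The other is how far the polynomial gap in Theorem 4 can be narrowed.

## References

[1] A. Elben *et al.*, Nat. Rev. Phys. **5**, 9 (2023).

[2] H.-Y. Huang, J. Preskill, and M. Soleimanifar, *Certifying almost all quantum states with few single-qubit measurements*, arXiv:2404.07281.

[3] A. Coladangelo, J. Li, and J. Slote, *Robust quantum state certification and uncertainty principles for total influence*, arXiv:2607.27184.

[4] Z. Du *et al.*, *Certifying localizable quantum properties with constant sample complexity*, preprint (2025, revised 2026).

[5] Y. Cao and G. Bai, *Sharp transitions of copy complexity in local certification of typical pure states*, arXiv:2611.34742.

[6] M. Gupta, W. He, and R. O'Donnell, *Few single-qubit measurements suffice to certify any quantum state*, arXiv:2506.11355.

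[7] L. Chen and P. Zhang, *Bounding the sample fluctuation for pure states certification with local random measurement*, arXiv:2410.16635.

[8] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[9] J. Acharya, A. Dharmavarapu, Y. Liu, and N. Yu, *Sublinear copies suffice for fidelity estimation with Pauli measurements*, arXiv:2609.35547.

[10] S. Senge, *LAIF: Autoresearch for the rest of us*, arXiv:2612.01141, Sec. 10.30.56.

[11] L. Le Cam, Ann. Statist. **1**, 38 (1973); L. Birgé, Z. Wahrsch. Verw. Gebiete **65**, 181 (1983).

[12] D. Blackwell, Ann. Math. Statist. **24**, 265 (1953).

[13] J. Dong, A. Roth, and W. J. Su, J. R. Stat. Soc. B **84**, 3 (2022).

[14] P. Grohs and M. Rathmair, *Stable Gabor phase retrieval and spectral clustering*, arXiv:1706.04374.

[15] H. Führ and M. Getter, *Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces*, arXiv:2512.24169.

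[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Sec. XV.5.

[17] M. X. Goemans and D. P. Williamson, J. ACM **42**, 1115 (1995).

# Supplementary Material

### Tests and the Hellinger distance

We prove Eq. (1). The argument is standard [11] and applies to both measurement ensembles. Write $\mathcal A=\int\sqrt{P_\psi P_\rho}\,d\mu=1-H^2/2$.

*Lower bound.* For any two densities $p,q$, the Cauchy–Schwarz inequality gives $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$. The left side is the least possible sum of the two error probabilities. Consider independent samples whose squared Hellinger distances $H_1^2,\dots,H_M^2$ are at most $1$. Since $1-t\ge4^{-t}$ on $[0,1/2]$,

$$\text{sum of errors}\ \ge\ \tfrac12\prod_i(1-H_i^2/2)^2\ \ge\ \tfrac12\,4^{-\sum_iH_i^2}.\tag{S1}$$

If all $H_i^2$ equal $\kappa_\psi$, a valid test needs $M\kappa_\psi\log4\ge\log(1/4\delta)\ge\frac13\log(1/\delta)$. This is the lower bound.

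*Upper bound.* Let $\rho_*$ attain $\kappa_\psi$, with density $P_*$ and affinity $\mathcal A_*=1-\kappa_\psi/2$. Accept exactly when $\prod_iP_\psi(\boldsymbol n^{(i)})>\prod_iP_*(\boldsymbol n^{(i)})$. The target is then rejected with probability at most $\mathcal A_*^M$.

If $\rho$ has $F\le1-\epsilon$, so does $(1-t)\rho_*+t\rho$. By optimality of $\rho_*$,

$$\int\sqrt{P_\psi}\;\frac{\sqrt{(1-t)P_*+tP_\rho}-\sqrt{P_*}}{t}\,d\mu\le0\qquad(0<t\le1).$$

The quotient increases as $t\downarrow0$. Monotone convergence gives $\int P_\rho\sqrt{P_\psi/P_*}\,d\mu\le\mathcal A_*$, where the integrand is read as zero if $P_\rho P_\psi=0$. By Markov's inequality, $\rho$ is accepted with probability at most $\mathcal A_*^M$. Finally, $\mathcal A_*^M\le e^{-M\kappa_\psi/2}$, so $M=\lceil2\log(1/\delta)/\kappa_\psi\rceil\le4\log(1/\delta)/\kappa_\psi$ suffices.

### Proof of the Poincaré inequality

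In this section $\mu$ may be either one-qubit measure. We write $P_\sigma(n)=\langle n|\sigma|n\rangle$ also for unnormalized $\sigma$.

A *ladder* is a sequence of concave functions $B_0,B_1,\dots$ on $[0,\infty)^2$, homogeneous of degree one, such that

$$0\le B_j(U,W)\le0.9^j\min(U,W),\tag{S2}$$

$$B_j(\mathrm{tr}\,\sigma,\mathrm{tr}\,\sigma')\le\int B_{j-1}\big(P_\sigma(n),P_{\sigma'}(n)\big)\,d\mu(n)\tag{S3}$$

for all positive semidefinite $2\times2$ matrices $\sigma,\sigma'$.

**Lemma S1.** For any ladder, Eq. (5) holds with $B_N(1,1)$ in place of $\Lambda_N$.

*Proof.* We begin with two elementary inequalities. In each argument separately, $B_j$ is concave, nonnegative and zero at the origin. It is therefore nondecreasing and subadditive in each argument. With Eq. (S2), this gives

$$B_j(\lambda U+U',\lambda W+W')\le\lambda B_j(U,W)+0.9^j(U'+W')\tag{S4}$$

for all nonnegative $\lambda,U',W'$. Next, $\Phi(\lambda t)\le\lambda^6\Phi(t)$ for $\lambda\ge1$. Distinguishing the cases $b\le\theta a$ and $b>\theta a$, we get

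$$\Phi(a+b)\le(1+\theta)^6\Phi(a)+(1+1/\theta)^6\Phi(b)\qquad(a,b\ge0,\ \theta>0).\tag{S5}$$

*Real-valued functions.* Let $\varrho$ be the state and $P$ its outcome density. For a square-integrable real function $y$, with positive and negative parts $y_\pm$, define

$$U_k^\pm[y](n_1,\dots,n_k)=\int\Phi(y_\pm)\,P\,\prod_{l>k}d\mu(n_l),$$

$$I_k(y)=\int B_{N-k}\big(U_k^+[y],U_k^-[y]\big)\prod_{l\le k}d\mu(n_l).$$

These quantities have three properties.

(i) $I_0(y)=B_N(\mathbb E\Phi(y_+),\mathbb E\Phi(y_-))$. Also $I_N(y)=0$, because $y_+y_-=0$.

(ii) For any two functions $y,y'$ and any $\theta>0$,

$$I_k(y)\le(1+\theta)^6I_k(y')+2\cdot0.9^{N-k}(1+1/\theta)^6\,\mathbb E\Phi(|y-y'|).$$

This follows from $y_\pm\le y'_\pm+|y-y'|$ and Eqs. (S5) and (S4).

(iii) If $y$ does not depend on $n_k$, then $I_{k-1}(y)\le I_k(y)$. To see this, fix $n_1,\dots,n_{k-1}$, and let $\boldsymbol n_{-k}$ denote all outcomes other than $n_k$. Then $U_k^\pm[y]=P_{\sigma_\pm}(n_k)$, where

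$$\sigma_\pm=\int\Phi(y_\pm)\,\langle\boldsymbol n_{-k}|\varrho|\boldsymbol n_{-k}\rangle\prod_{l>k}d\mu(n_l)\ \ge0.$$

Since $\mathrm{tr}\,\sigma_\pm=U_{k-1}^\pm[y]$, Eq. (S3) applies. Integrating over $n_1,\dots,n_{k-1}$ gives the claim.

Now let $y^{(k)}$ be independent of $n_k$, and put $e_k=\mathbb E\Phi(|y-y^{(k)}|)$. Set $j=N-k+1$ and $\theta=j^{-2}$. Use (ii) to replace $y$ by $y^{(k)}$, then apply (iii), and use (ii) again to return to $y$. The result is

$$I_{k-1}(y)\le(1+j^{-2})^{12}I_k(y)+C\,j^{12}\,0.9^j\,e_k.$$

The product $\prod_j(1+j^{-2})^{12}$ converges. Iterating over $k$ and using $I_N=0$ gives

$$I_0(y)\le C\sum_{j=1}^Nj^{12}\,0.9^j\,e_{N-j+1}.$$

The left side does not depend on the order of the qubits. We average over the $N$ cyclic orders and use $\sum_jj^{12}0.9^j<\infty$ to obtain

$$B_N\big(\mathbb E\Phi(y_+),\mathbb E\Phi(y_-)\big)\le\frac CN\sum_ke_k.\tag{S6}$$

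The function $m\mapsto\mathbb E\Phi((y-m)_+)-\mathbb E\Phi((y-m)_-)$ is continuous. It is positive for very negative $m$ and negative for very positive $m$. Choose a zero $m$, and apply Eq. (S6) to $y-m$ and $y^{(k)}-m$. By homogeneity, its left side equals $\frac12B_N(1,1)\,\mathbb E\Phi(|y-m|)$. Moreover, Eq. (S5) with $\theta=1$ gives

$$\mathbb E\Phi(|y(\boldsymbol n)-y(\boldsymbol n')|)\le128\,\mathbb E\Phi(|y-m|).$$

This proves the lemma for real functions.

*Vector-valued functions.* Identify $\mathbb C^r$ with $\mathbb R^{2r}$, and let $G$ be a standard Gaussian vector. For any vector $w$, the variable $G\cdot w$ has the law of $g|w|$, where $g$ is standard normal. Since $\Pr[|g|\ge1]>0.3$ and $\mathbb E(1+g^6)=16$,

$$0.3\,\Phi(|w|)\le\mathbb E_G\Phi(|G\cdot w|)\le16\,\Phi(|w|).$$

Apply the real case to $y=G\cdot h$ and $y^{(k)}=G\cdot h^{(k)}$, and average over $G$. ∎

### A ladder for local Haar measurements

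Theorem 2 follows from Lemma S1 and the next lemma.

**Lemma S2.** The Haar measure has a ladder with $B_N(1,1)\ge c\Lambda_N$ for all $N\ge1$.

*Proof.* Under $\mu$, the overlap $x=|\langle n|0\rangle|^2$ has measure $2\,dx$ on $[0,1]$. Define

$$(TB)(U,W)=2\int_0^1B\big(Ux,W(1-x)\big)\,dx.$$

This is the right side of Eq. (S3) for $\sigma=U|0\rangle\langle0|$ and $\sigma'=W|1\rangle\langle1|$. Set

$$B_0=\min(U,W),\qquad B_j=\min\{TB_{j-1},\,0.9^j\min(U,W)\}.$$

These functions are concave and homogeneous, and satisfy Eq. (S2).

*Verification of Eq. (S3).* It is enough to show that, for $B=B_{j-1}$,

$$\int B(P_\sigma,P_{\sigma'})\,d\mu\ge(TB)(U,W),\qquad U=\mathrm{tr}\,\sigma,\quad W=\mathrm{tr}\,\sigma'.\tag{S7}$$

The function $t\mapsto B(t,1)$ is concave, nondecreasing and bounded, and vanishes at $0$ with finite slope. It thus equals $\int\min(t,\lambda)\,d\nu(\lambda)$, where the positive measure $\nu$ is minus its second derivative. By homogeneity, $B(U,W)=\int\min(U,\lambda W)\,d\nu(\lambda)$. So it suffices to treat $B=\min(U,\lambda W)$.

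Let $\boldsymbol r,\boldsymbol r'$ be the Bloch vectors of the normalized states, and put $d=|U\boldsymbol r-\lambda W\boldsymbol r'|$. Then

$$\int\min(P_\sigma,\lambda P_{\sigma'})\,d\mu=\frac{U+\lambda W}2-\frac14\int_{-1}^1|U-\lambda W+d\,\zeta|\,d\zeta.$$

The last integral is even and convex in $d$, hence nondecreasing for $d\ge0$. We have $d\le U+\lambda W$, with equality for orthogonal pure states. This proves Eq. (S7).

*A random walk.* Let $x$ have the probability density $(8/\pi)\sqrt{x(1-x)}$, and let $X=\log[x/(1-x)]$. The variable $X$ has the even density $1/[\pi\cosh^3(X/2)]$. Let $S_m$ be the sum of $m$ independent copies of $X$, with density $p_m$, and put $S_0=0$.

We use the local limit theorem [16]. For a centered law with finite variance and integrable characteristic function, it states that the density of $S_m/\sqrt m$ converges uniformly to the Gaussian density. Since each $p_m$ is bounded and positive, for all $m\ge1$ we have

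$$\sup_sp_m(s)\le C/\sqrt m,\qquad\Pr[|S_m|\le1]\ge c/\sqrt m.\tag{S8}$$

For $U,W>0$, write $B_j(U,W)=(\pi/4)^j\sqrt{UW}\,b_j(s)$ with $s=\log(U/W)$. The recursion becomes

$$b_0(s)=e^{-|s|/2},\qquad b_j(s)=\min\big\{\mathbb E_Xb_{j-1}(s+X),\ (3.6/\pi)^je^{-|s|/2}\big\}.$$

Fix $L\ge1$. Since $3.6/\pi>e^{1/8}$, the second entry of the minimum is at least $e^{-L/2}$ whenever $|s|\le L+j/4$. Induction on $j$ then gives

$$b_j(s)\ge e^{-L/2}\Pr\big[\,|s+S_{j-i}|\le L+i/4\ \text{ for all }0\le i\le j\,\big].\tag{S9}$$

Take $j=N$ and $s=0$. The event in Eq. (S9) occurs if $|S_N|\le1$ and none of the events

$$E_i=\{|S_N-S_{N-i}|>L-1+i/4\},\qquad1\le i\le N,$$

occurs. Since $X$ is centered and has exponential tails, there is a fixed $t>0$ with $\gamma=e^{-t/4}\,\mathbb Ee^{tX}<1$. The Chernoff bound gives $\Pr[E_i]\le2e^{-t(L-1)}\gamma^i$.

The event $E_i$ depends only on the last $i$ steps. Conditioned on these steps, Eq. (S8) bounds the probability of $|S_N|\le1$ by $C/\sqrt{N-i+1}\le C\sqrt{i/N}$. This bound is trivial for $i=N$. Hence

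$$b_N(0)\ge\frac{e^{-L/2}}{\sqrt N}\Big(c-Ce^{-t(L-1)}\sum_{i\ge1}\sqrt i\,\gamma^i\Big).$$

A sufficiently large absolute constant $L$ gives $b_N(0)\ge c/\sqrt N$. ∎

### The one-qubit estimate

We prove Eq. (4). Condition on all outcomes except $n_k$, and drop the index $k$. In this section expectations are conditional. Put

$$\eta^2=\mathbb E(|\alpha+\beta z|-1)^2,\qquad v=|\beta|^2.$$

By Eq. (2), the average of $\eta^2$ over the other outcomes is $H^2$.

The overlap $x=|\langle n_k|0\rangle|^2$ has probability density $2x$. Thus $q=|z|^2=(1-x)/x$ has density $2/(1+q)^3$, mean $1$, and tail $\Pr[q>t]=(1+t)^{-2}$. The phase of $z$ is uniform and independent of $q$.

Define $Y(q)=\sqrt{|\alpha|^2+vq}-1$. The phase average of $|h|^2$ is $|\alpha|^2+vq$, and that of $|h|$ is at most the square root of this. Hence $\eta^2\ge\mathbb EY(q)^2$.

With $D=|Y(q)|+|Y(2q)|$, we have

$$vq=\big(Y(2q)-Y(q)\big)\big(2+Y(q)+Y(2q)\big)\le D(2+D).$$

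It follows that

$$D^2\ge\big(\sqrt{1+vq}-1\big)^2\ge\frac{(vq)^2}{4(1+vq)}.$$

The density of $2q$ is at most four times that of $q$, so $\mathbb ED^2\le10\,\mathbb EY(q)^2$. For $q\ge1$, the density of $q$ is at least $1/(4q^3)$. Therefore

$$\eta^2\ge\frac1{160}\int_1^\infty\frac{v^2\,dq}{q(1+vq)}=\frac{v^2\log(1+1/v)}{160}.\tag{S10}$$

On the other hand, $\Phi_\epsilon(|\beta z|)=\varphi(vq)$ with $\varphi(y)=\min(y,y^3/\epsilon^2)$. Its mean is at most $v$. The tail bound $\Pr[vq>y]\le v^2/y^2$ also gives

$$\mathbb E\varphi(vq)\le\int_0^\epsilon\frac{3y^2}{\epsilon^2}\frac{v^2}{y^2}\,dy+\int_\epsilon^\infty\frac{v^2}{y^2}\,dy=\frac{4v^2}\epsilon.$$

Finally, $\log(1+1/v)$ is decreasing and $v\log(1+1/v)$ is increasing. Treating $v\le\epsilon$ and $v>\epsilon$ separately, we obtain for every $\epsilon>0$

$$\min(v,v^2/\epsilon)\le\frac{v^2\log(1+1/v)}{\epsilon\log(1+1/\epsilon)}.\tag{S11}$$

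Thus $\mathbb E\Phi_\epsilon(|\beta z|)\le640\,\eta^2/[\epsilon\log(1+1/\epsilon)]$. Averaging over the other outcomes proves Eq. (4).

### Lower bounds from GHZ states

Let $f_0=\langle\boldsymbol n|0^N\rangle$ and $f_1=\langle\boldsymbol n|1^N\rangle$. Put $S=\log(|f_0|^2/|f_1|^2)$ and $\chi=\arg(f_0\bar f_1)$. The measure $|f_0f_1|\,d\mu$ has total mass $(\pi/4)^N$. After normalization, $S$ has the law of $S_N$, and $\chi$ is uniform and independent of $S$.

*Theorem 1(b).* Take $\psi=\mathrm{GHZ}_+$ and $\rho=(1-\epsilon)\mathrm{GHZ}_++\epsilon\,\mathrm{GHZ}_-$, so that $F=1-\epsilon$. Then

$$P_\rho=|f_0f_1|\big[\cosh(S/2)+(1-2\epsilon)\cos\chi\big],\qquad P_\psi-P_\rho=2\epsilon|f_0f_1|\cos\chi.$$

We use $H^2\le\int(P_\psi-P_\rho)^2/P_\rho\,d\mu$ and $\cos^2\chi\le1$. For $a>|b|$, the average of $1/(a+b\cos\chi)$ is $1/\sqrt{a^2-b^2}$. With Eq. (S8), this gives

$$H^2\le4\epsilon^2\Big(\frac\pi4\Big)^N\int\frac{p_N(s)\,ds}{\sqrt{\sinh^2(s/2)+4\epsilon(1-\epsilon)}}\le C\Lambda_N\,\epsilon^2\log(1/\epsilon).\tag{S12}$$

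Since $\rho\ge\frac12|\psi\rangle\langle\psi|$, every measurement has $H^2\le2-\sqrt2<1$ on this pair. Equation (1) now proves part (b).

*Theorem 1(c).* Refining a POVM can only help the test. We may therefore assume that the POVM on copy $i$ is $|\boldsymbol n\rangle\langle\boldsymbol n|\,d\nu_i(\boldsymbol n)$, where $\nu_i$ is a measure on product states. Taking the trace shows that $\nu_i$ has total mass $2^N$.

Rotate both $\psi$ and $\rho$ by a product $R$ of independent Haar unitaries. For each fixed $\boldsymbol n$, the state $R^\dagger|\boldsymbol n\rangle$ has law $2^{-N}\mu$. Hence the average over $R$ of the squared Hellinger distance $H_i^2$ on copy $i$ equals the quantity $H^2$ in Eq. (S12), whatever $\nu_i$ is.

Apply Eq. (S1) for each seed and each $R$, and average using Jensen's inequality. For some $R$, the sum of errors is at least $\frac12\,4^{-MH^2}$. This gives $M\ge cM_*$.

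*The lower bound in Eq. (7).* Take $\rho=\mathrm{GHZ}_-$, and now define $f_0,f_1,S$ on the $N-1$ qubits other than $k$. The conditional states of qubit $k$ are proportional to $f_0|0\rangle\pm f_1|1\rangle$, so $v_k=1/\cosh^2(S/2)$. The marginal density of the other outcomes is $|f_0f_1|\cosh(S/2)$. By Eq. (S8),

$$\mathbb Ev_k=(\pi/4)^{N-1}\,\mathbb E\frac1{\cosh(S_{N-1}/2)}\le C\Lambda_N.$$

Since $F=0$, we conclude that $\tau_{\mathrm{GHZ}}\ge c/\Lambda_N$.

### Random Pauli measurements

*The ladder.* We claim that $B_j(U,W)=(2/3)^j\,UW/(U+W)$ is a ladder. Only Eq. (S3) needs checking, and we may assume $U,W>0$ and $U+W=1$.

Let $\boldsymbol r,\boldsymbol r'$ be the Bloch vectors, and put $\boldsymbol m=U\boldsymbol r+W\boldsymbol r'$ and $\boldsymbol d=\boldsymbol r-\boldsymbol r'$. Then

$$|\boldsymbol m|^2+UW|\boldsymbol d|^2=U|\boldsymbol r|^2+W|\boldsymbol r'|^2\le1.$$

If $\boldsymbol d=0$, the claim is immediate. Otherwise $|\boldsymbol m|<1$, and summing over the two outcomes on each axis gives

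$$\int\frac{P_\sigma P_{\sigma'}}{P_\sigma+P_{\sigma'}}\,d\mu=UW\Big(1-\frac13\sum_{i=1}^3\frac{UWd_i^2}{1-m_i^2}\Big)\ge\frac23\,UW.$$

The last step uses $1-m_i^2\ge1-|\boldsymbol m|^2\ge UW|\boldsymbol d|^2$. By Lemma S1, Eq. (5) holds with $(2/3)^N$ in place of $\Lambda_N$.

*The one-qubit estimate.* Assume for now that all $6^N$ amplitudes $\langle\boldsymbol n|\psi\rangle$ are nonzero, so that Eqs. (2) and (3) hold. Condition on all outcomes except one. Let $\sigma$ be the positive $2\times2$ matrix with $P_\sigma(n)=x_n|h|^2$, where $x_n=|\langle n|0\rangle|^2$. Its entry $\sigma_{11}$ equals $v$, and

$$\eta^2=\frac13\sum_n\big(\sqrt{P_\sigma(n)}-\sqrt{x_n}\big)^2.$$

Put $w_n=v(1-x_n)$. Since $\epsilon\Phi_\epsilon(t)\le\min(t^2,t^4)$, the conditional mean satisfies

$$\epsilon\,\mathbb E\Phi_\epsilon(|\beta z|)\le\frac13\sum_n\min(w_n,w_n^2/x_n).\tag{S13}$$

We show that the right side is at most $C\eta^2$. If $\eta\ge1$, it is at most $v\le\mathrm{tr}\,\sigma\le(1+\eta)^2\le4\eta^2$.

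If $\eta<1$, let $\Delta=\sigma-|0\rangle\langle0|$. From $|\sqrt{P_\sigma(n)}-\sqrt{x_n}|\le\sqrt3\,\eta$ we get

$$|\langle n|\Delta|n\rangle|\le2\sqrt3\,\eta\sqrt{x_n}+3\eta^2\le7\eta.$$

The inversion formula $\Delta=\frac13\sum_n\langle n|\Delta|n\rangle\,(3|n\rangle\langle n|-I)$ then gives $\|\Delta\|\le28\eta$. Expanding $\langle n|\Delta|n\rangle$ in matrix entries yields

$$w_n\le|\langle n|\Delta|n\rangle|+3\|\Delta\|\sqrt{x_n}\le C(\eta\sqrt{x_n}+\eta^2).$$

If $\sqrt{x_n}\le\eta$, then $w_n\le C\eta^2$. Otherwise $w_n^2/x_n\le C\eta^2$. This proves the bound on Eq. (S13).

*Upper bound.* Repeating Step 3 with $\epsilon$ replaced by $1-F$ gives

$$H^2(\psi,\rho)\ge c\,(2/3)^N(1-F)^2.$$

Both sides are continuous in $\psi$, so the assumption of nonzero amplitudes can be dropped. Equation (1) gives the upper bound in Theorem 3.

*Lower bound.* Let $|\psi_\pm\rangle=(|0^N\rangle\pm e^{i\pi/4}|1^N\rangle)/\sqrt2$. Compare the target $\psi_+$ with $\rho=(1-\epsilon)\psi_++\epsilon\psi_-$. If any qubit is measured along $Z$, the outcome laws coincide.

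With probability $(2/3)^N$, no qubit is measured along $Z$. The outcome probabilities are then $2^{-N}(1\pm1/\sqrt2)$ for the target and $2^{-N}(1\pm(1-2\epsilon)/\sqrt2)$ for $\rho$, with matching signs. Hence $H^2\le7\epsilon^2(2/3)^N$. As before $H^2<1$, and Eq. (1) completes the proof of Theorem 3.

### Proof of the bottleneck criterion

*A bottleneck gives a hard alternative.* Let $A$ satisfy $\epsilon\le\Pr[A]\le1-\epsilon$ and $\partial A\le\epsilon/2$. Put $u=1-2\cdot\mathbf 1_A$ and $f(\boldsymbol n)=\langle\boldsymbol n|\psi\rangle$.

The map $V:|\phi\rangle\mapsto\langle\boldsymbol n|\phi\rangle$ is an isometry into $L^2(\mu)$. The projector onto its range is a product $\Pi=\prod_k\Pi_k$ of commuting one-site projectors, so $1-\Pi\le\sum_k(1-\Pi_k)$.

Let $u_k$ be the conditional mean of $u$ given $\boldsymbol n_{-k}$. It does not depend on $n_k$, so $\Pi_k(u_kf)=u_kf$. Therefore

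$$\ell:=\|(1-\Pi)(uf)\|^2\le\sum_k\mathbb E(u-u_k)^2=2\,\partial A\le\epsilon.$$

Define the unit vector $|\phi\rangle=V^\dagger(uf)/\sqrt{1-\ell}$. Its fidelity with the target is

$$\frac{(\mathbb Eu)^2}{1-\ell}\le\frac{(1-2\epsilon)^2}{1-\epsilon}\le1-\epsilon.$$

Its affinity with the target is

$$\int|f|\,|V\phi|\,d\mu\ge|\langle uf,V\phi\rangle|=\sqrt{1-\ell}\ge1-\ell.$$

Hence $\kappa_\psi\le2\ell\le4\,\partial A\le1$. Taking the infimum over $A$ and using Eq. (1) proves the lower bound in Theorem 4.

*A hard alternative gives a bottleneck.* Let $\rho$ attain $\kappa=\kappa_\psi$. By Eq. (1), it suffices to show that

$$\kappa\ge c\,\big(\epsilon\,\Gamma_\psi(\epsilon/52)/N\big)^4.\tag{S14}$$

If $\kappa\ge\epsilon/4$, this follows from $\Gamma_\psi\le N$. So assume $\kappa<\epsilon/4$, and let $u=h/|h|$.

By Eq. (2), $\mathbb E|h-u|^2=\kappa$ and $h$ has variance at least $\epsilon$. The variance of $u$ is thus at least $(\sqrt\epsilon-\sqrt\kappa)^2\ge\epsilon/4$. Since $u$ is a unit vector,

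$$\mathbb E|u(\boldsymbol n)-u(\boldsymbol n')|\ge\tfrac12\,\mathbb E|u(\boldsymbol n)-u(\boldsymbol n')|^2\ge\epsilon/4.\tag{S15}$$

Equations (S10) and (S11), the latter with $\epsilon=1$, give $\mathbb E\min(v_k,v_k^2)\le C\kappa$. Splitting at $v_k=1$ and applying Jensen's inequality, we get $\mathbb E\sqrt{v_k}\le C\kappa^{1/4}$. Consequently,

$$\mathbb E|u-\alpha_k|\le\sqrt\kappa+\mathbb E\sqrt{v_k}\le C\kappa^{1/4}.\tag{S16}$$

We now round $u$ with a random hyperplane, as in Ref. [17]. Let $A=\{\boldsymbol n:G\cdot u(\boldsymbol n)>0\}$, with $G$ a standard Gaussian vector. Two unit vectors at angle $\vartheta$ are separated with probability $\vartheta/\pi$. This lies between $1/\pi$ and $1/2$ times their distance.

Put $Q=\Pr[A](1-\Pr[A])$. The samples $\boldsymbol n$ and $\boldsymbol n^k$ have the same law and share the value of $\alpha_k$. Equations (S15) and (S16) therefore give

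$$\mathbb E_GQ\ge\frac{\epsilon}{8\pi}\ge\frac\epsilon{26},\qquad\mathbb E_G\,\partial A\le\sum_k\mathbb E|u-\alpha_k|\le CN\kappa^{1/4}.$$

Since $Q\le1/4$, the event $Q\ge\epsilon/52$ has probability at least $\epsilon/13$ over $G$. On this event, $\Pr[A]$ lies in $[\epsilon/52,\,1-\epsilon/52]$, so $\partial A\ge\Gamma_\psi(\epsilon/52)$. Hence

$$\frac\epsilon{13}\,\Gamma_\psi(\epsilon/52)\le CN\kappa^{1/4}.$$

This is Eq. (S14), and the proof of Theorem 4 is complete. ∎
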